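\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{definition*}{Definition}
\DeclareMathOperator{\comp}{comp}
\def\D{\mathcal D}
\title{Cycles through tough vertex sets and applications\\ to the circumference of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a set $A$ of vertices $t$-tough if the deletion of any vertex set $S$ leaves at most $1+|S|/t$ components meeting $A$. Every set that lies on a cycle is $1$-tough. We prove a converse: there is an absolute constant $t$ such that, in every graph, every $t$-tough set of at least three vertices lies on a cycle. The case $A=V(G)$ is Chv\'atal's toughness conjecture, whose recent proof we use as a black box.

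As applications we obtain a stability theorem valid for every value of the circumference, a structure theorem for cycles through prescribed vertices, and a version of Dirac's theorem on prescribed vertices for minor-closed classes with no restriction on the number of vertices.
\end{abstract}

\section{Introduction}

\subsection*{Circumference of graphs}

What prevents a graph from having a long cycle? Write $c(G)$ for the circumference of $G$. The starting point is the following theorem.

\begin{theorem}(Dirac \cite{D52})
Every $2$-connected $n$-vertex graph $G$ of minimum degree $k$ satisfies $c(G)\ge\min\{n,2k\}$.
\end{theorem}

Zhu, Gy\H ori, He, Lv, Salia and Xiao \cite{Zhu} described the non-Hamiltonian graphs of this kind with $c(G)\le 2k+1$. They used the description to count cycles in graphs of bounded circumference; see \cite{ZW,MNZ} for later work. Their main examples are the joins $K_k+I_{n-k}$ and $K_2+bK_{k-1}$. All their examples have one feature in common: a small set of vertices leaves many components.

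For Hamilton cycles, Chv\'atal \cite{Ch} conjectured that this is the only obstruction, up to a constant factor. Let $\comp_A(G)$ be the number of components of $G$ that meet $A$.

\begin{definition*}
A set $A\subseteq V(G)$ is \emph{$t$-tough} if $\comp_A(G-S)\le 1+|S|/t$ for every $S\subseteq V(G)$.
\end{definition*}

The customary definition has $\max\{1,|S|/t\}$ on the right. The two agree up to a factor of two in $t$. Long cycles under toughness conditions were found by Segal and Verstra\"ete \cite{SV}, by Christoph, Hunter and Sudakov \cite{CHS}, and by Ma and Zhao \cite{MZ}. A recent preprint settles the conjecture.

\begin{theorem}(\cite{Tough})\label{thm:Ch}
There is a constant $t_0$ such that every graph $G$ on at least three vertices in which $V(G)$ is $t_0$-tough is Hamiltonian.
\end{theorem}

Theorem~\ref{thm:Ch} needs a hypothesis on the whole graph. To understand graphs that are far from Hamiltonian, one wants to know why a \emph{given} set of vertices lies on no cycle. The classical result here is also due to Dirac.

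\begin{theorem}(Dirac \cite{D60})\label{thm:D60}
In a $k$-connected graph, $k\ge2$, any $k$ vertices lie on a cycle.
\end{theorem}

Watkins and Mesner \cite{WM} and Kelmans and Lomonosov \cite{KL} described the obstructions for sets of size $k+1$ and $k+2$. Harant \cite{Ha} studied the question in terms of the toughness of the prescribed set. We answer it, up to a constant factor, for all sets in all graphs.

\begin{theorem}\label{thm:main}
There is an absolute constant $t$ such that, in every graph, every $t$-tough set of at least three vertices lies on a cycle.
\end{theorem}

We invoke Theorem~\ref{thm:Ch} once, at the end of the proof, and we do not give a new proof of it. We make no attempt to estimate $t$.

One cannot deduce Theorem~\ref{thm:main} by passing to a tough minor. Planar graphs contain arbitrarily tough sets of any size, whereas a large planar graph has bounded toughness. Our auxiliary graph is therefore allowed to use paths that cross, and the crossings are removed afterwards.

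\subsection*{Applications}

Below, $t$ is the constant of Theorem~\ref{thm:main}. The first application shows that the feature shared by the examples in \cite{Zhu} occurs at every circumference. It occurs at every set of vertices, with a separator whose size does not depend on the order of the graph.

\begin{corollary}\label{cor:circ}
Let $\ell\ge2$ and $c(G)\le\ell$. For every set $A$ of $\ell+1$ vertices there is a set $S$ with $|S|<t\ell$ such that $A$ meets more than $1+|S|/t$ components of $G-S$.
\end{corollary}

The second is an analogue of the Gallai--Edmonds decomposition.

\begin{corollary}\label{cor:GE}
For every graph $G$ and nonempty $A\subseteq V(G)$ there is a set $S$ with $|S|\le t(\comp_A(G-S)-1)$ such that each component of $G-S$ either contains at most two vertices of $A$, or has a cycle through all its vertices of $A$.
\end{corollary}

The third removes the bound on the number of vertices from Theorem~\ref{thm:D60}, in planar graphs and in every other proper minor-closed class.

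\begin{corollary}\label{cor:minor}
There is an absolute constant $C$ with the following property. Let $G$ have no $K_h$ minor, $h\ge3$. Let $A$ be a set of at least three vertices, no two of which can be separated by deleting fewer than $Ch\sqrt{\log h}$ other vertices. Then $A$ lies on a cycle.
\end{corollary}

\noindent\textbf{Notations.}
A \emph{flow} is a nonnegative combination of walks. The \emph{load} of a vertex is the total weight of the walks through it. To \emph{round} a flow is to apply the integrality theorem for network flows. This gives a family of paths within the same network in which the total at each source and each sink is rounded up or down, and no load exceeds its old value rounded up. A vertex may have separate source and sink copies, so such a path may return to its start. We write $a\ll b$ when $b$ is sufficiently large in terms of $a$ and the earlier constants.

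\section{Preliminaries}

Let $G$ be a multigraph with edge weights $w(e)\in[0,\infty]$ and let $s$ be a positive integer. A nonempty set $N\subseteq V(G)$ is \emph{$(s,w)$-tough} if
\[
\comp_N(G-S-E)\le 1+|S|/s+w(E)
\]
for all $S\subseteq V(G)$ and $E\subseteq E(G)$. For $w\equiv\infty$ this is $s$-toughness. A set $I\subseteq N\setminus S$ is \emph{isolated} in $G-S-E$ if each of its vertices is the only vertex of $N$ in its component. If $N$ is $(s,w)$-tough and $|N|>s$, then every isolated set satisfies
\begin{equation}\label{eq:iso}
|I|\le 2\bigl(|S|/s+w(E)\bigr).
\end{equation}
This is clear if at least two components meet $N$. Otherwise a nonempty $I$ has one vertex, and $|S|\ge|N|-1\ge s$.

The first lemma uses the ball-growing argument familiar from network design \cite{GW}.

\begin{lemma}\label{lem:tree}
If $N$ is $(s,w)$-tough, there is a random tree on vertex set $N$, with each edge represented by a path of $G$ between its ends, such that the expected number of paths containing a vertex $v$ is at most $2/s+2\cdot\mathbf 1_N(v)$, and the expected number containing an edge $e$ is at most $2w(e)$.
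\end{lemma}

\begin{proof}
Give the vertices and edges nonnegative lengths $\lambda$, with $\lambda(e)=0$ when $w(e)=\infty$. The length of a path counts all its vertices and edges. By the minimax theorem it suffices to find a tree of total length at most
\[
2\lambda(N)+\frac2s\lambda(V(G))+2\sum_e\lambda(e)w(e).
\]
Let $D(v)$ be the least length of a path from $N$ to $v$. Assign to $v$ the interval $(D(v)-\lambda(v),D(v)]$. Assign to an edge $e=uv$ with $D(u)\le D(v)$ the interval $(D(u),D(u)+\lambda(e)]$. For $r>0$, let $S_r$ and $E_r$ be the vertices and edges whose intervals contain $r$.

In a component of $G-S_r-E_r$ meeting $N$, every vertex has $D(v)<r$. Moreover, the nearest $N$-vertices of the two ends of any of its edges are equal or at distance less than $2r$. So the graph on $N$ that joins pairs at distance less than $2r$ has at most $1+|N\cap S_r|+|S_r|/s+w(E_r)$ components. The length of a minimum spanning tree is twice the integral over $r$ of this number of components minus one. The bound follows.
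\end{proof}

The next lemma is a variant of a result of Harvey \cite{Harvey}.

\begin{lemma}\label{lem:col}
Let $\mu_i$ be probability measures on a finite set $V$ with $\mu_i(v)\le\varepsilon\le1/2$ and $\sum_i\mu_i(v)\le R$ for all $v$, where $R\ge2$. If $\varepsilon\log(R/\varepsilon)$ is small enough in terms of $m$, then $V$ has a partition $N_1,\dots,N_m$ with $1/(2m)\le\mu_i(N_j)\le2/m$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $k=K\log(R/\varepsilon)$ with $m\ll K$. For $j\ge0$ put $V_{ij}=\{v:2^{-j-1}\varepsilon<\mu_i(v)\le2^{-j}\varepsilon\}$. Discard the sets with $|V_{ij}|<k(j+1)$. For each $i$ their total measure is at most $4k\varepsilon\le1/(10m)$.

Colour $V$ uniformly at random. Call $V_{ij}$ bad if some colour receives a share of its measure outside $[3/(4m),5/(4m)]$. By Hoeffding's inequality this has probability at most $x_{ij}^2$, where $x_{ij}=e^{-\gamma|V_{ij}|}$ and $\gamma=\gamma(m)\in(0,1)$. A point lies in at most $2^{j+1}R/\varepsilon$ sets with second index $j$. Hence the $x_{ij}$ of the sets containing it sum to at most $\gamma/2$. The product of $1-x_{i'j'}$ over the sets meeting $V_{ij}$ is therefore at least $x_{ij}$. By the local lemma, some colouring has no bad set.
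\end{proof}

We also use three known results.

\begin{lemma}(Aharoni--Berger \cite{AB})\label{lem:AB}
Let $M$ be a matroid and $J$ a graph on the same finite set. Let $y$ be a vector that dominates a convex combination of bases of $M$, and suppose that $y(N_J(e))\le1/2$ for every element $e$. Then some base of $M$ is independent in $J$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.5]{AB} it suffices that, for every set $X$, the topological connectivity $\eta$ of the independence complex of $J[X]$ be at least $\min_B|B\cap X|$, where $B$ ranges over the bases. This minimum is at most $y(X)$. Also $\eta$ is at least half the total domination number of $J[X]$ (see \cite{Me}), and that number is at least $2y(X)$.
\end{proof}

\begin{lemma}(Lau--Naor--Salavatipour--Singh \cite{LNSS})\label{lem:LNSS}
Suppose that $x\colon E(G)\to[0,1]$ gives weight at least the integer $\rho$ to every cut separating two vertices of $N$. Suppose also that it gives weight at most the integer $B_v$ to the edges at each vertex $v$. Then $G$ has a subgraph in which $N$ is $\rho$-edge-connected and each $v$ has degree at most $2B_v+3$.
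\end{lemma}

\begin{lemma}(Marx--Seymour--Wollan \cite{MSW})\label{lem:MSW}
For every $g$ there is $n$ with the following property. Let $\mathcal T$ be a tangle of order at least $n$ in a graph, and let $R$ be a set of at most $g$ vertices. Suppose that no separation in $\mathcal T$ of order less than $|R|$ has $R$ in its small side. Then the graph has a $g\times g$ grid minor in which the vertices of $R$ lie in distinct branch sets of the first column.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}

We call the vertices of $A$ \emph{terminals} and the others \emph{Steiner vertices}. Let $t$ be a large integer.

Replace each edge inside $A$ by $t$ paths of length two. This preserves $t$-toughness. Since $|A|\ge3$, a cycle through $A$ in the new graph gives one in the old graph. So we may assume that $A$ is independent.

Suppose that $|A|\le t$. Separating two terminals takes at least $t$ vertices, so some cycle contains two of them. Take a cycle $C$ with the largest number $k$ of terminals, and suppose that it misses a terminal $a$. By Menger's theorem, either there is a fan of $k+1$ paths from $a$ to $C$, or a set of at most $k<t$ vertices separates $a$ from $C$. In the second case that set consists of the terminals of $C$, and there is a fan from $a$ to them. In both cases two ends of the fan bound an arc of $C$ with no interior terminal. Replacing this arc adds $a$ to the cycle, a contradiction. So we may also assume that $|A|>t$.

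The proof has three parts. We first pass to a subgraph in which Steiner vertices have much smaller degree than terminals. We then replace this subgraph by a weighted system of short paths. Finally we select disjoint paths that form a tough graph. Constants introduced inside a proof are local to it.

Some of the ingredients have precedents. The clustering in Section~\ref{sec:links} is a well-linked decomposition in the style of \cite{Chu}. Our routers play the role of the Hamilton routers used in \cite{Mu}. A division into cores and vertices with private children also appears in \cite{Cores}.

\subsection{A sparse subgraph}

\begin{proposition}\label{prop:sparse}
For every $s$ there is $\omega\ge1$ such that the following holds whenever $s\ll\rho\ll t$. Let $A$ be an independent $t$-tough set in $G$ with $|A|>t$. Then there are
\begin{itemize}
\item a multigraph $F$ containing $A$, made of copies of edges of $G$, in which terminals have degree at most $\omega\rho$ and Steiner vertices have degree at most $\rho^{1/3}$, and
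\item a family $\D$ of paths between terminals, whose interiors are pairwise disjoint and avoid $F$,
\end{itemize}
such that for all $S\subseteq A$ and $E\subseteq E(F)$,
\begin{equation}\label{eq:F}
\comp_A(F\cup\D-S-E)\le1+|S|/s+\omega|E|/\rho.
\end{equation}
\end{proposition}

\begin{proof}
Take $s\ll m\ll k\ll L\ll T\ll\rho$, and put $b=\lceil\rho^{1/4}\rceil$ and $\delta=1/(4b)$. Whenever we add a path or subgraph to $F$, we use new copies of its edges. A path is \emph{cut} if it contains an edge of $E$. Step 1 bounds the number of components with many terminals. Steps 2 to 4 ensure that every set $I$ of terminals isolated in $F\cup\D-S-E$ satisfies
\begin{equation}\label{eq:goal}
|I|=O(|S|/T+|E|/\rho),
\end{equation}
with an absolute implied constant.

\textbf{Step 1: large components.}
Apply Lemma~\ref{lem:tree} to $A$. Walking around the random tree gives a random cyclic order of $A$, with consecutive terminals joined by walks. The expected number of visits to $v$ is $O(1/t+\mathbf 1_A(v))$. Let $\mu_a$ be the distribution of the $j$th successor of $a$, where $j$ is uniform in $\{1,\dots,k\}$. Then $\mu_a(v)\le1/k$ and $\sum_a\mu_a(v)\le1$. Lemma~\ref{lem:col} gives a partition $N_1,\dots,N_m$ of $A$ with $\mu_a(N_i)\ge1/(2m)$.

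Fix $i$. By conditioning on the successor being in $N_i$, all terminals can simultaneously send a unit flow to $N_i$ with loads $O(km)(1/t+\mathbf 1_A(v))$. Multiply by $\rho$ and round. We obtain $\rho$ paths from every terminal to $N_i$, with load at most $1$ at Steiner vertices and $O(km\rho)$ at terminals. Add them to $F$.

Next apply Lemma~\ref{lem:tree} to $N_i$, and let $x(e)$ be $\rho$ times the expected number of paths containing $e$. Every edge has a Steiner end, so $x(e)\le1$. Lemma~\ref{lem:LNSS} gives a subgraph $F_i$ in which $N_i$ is $\rho$-edge-connected, with degrees at most $8\rho+5$ in $N_i$ and at most $5$ elsewhere. Add $F_i$ to $F$.

If a component of $F\cup\D-S-E$ misses $N_i$, then all the paths from its terminals to $N_i$ are cut or meet $S$. So all components that miss some $N_i$ contain $O(km^2|S|+m|E|/\rho)$ terminals in total.

Suppose that $c\ge2$ components meet every $N_i$. Each of them is left by at least $\rho$ edges of each $F_i$. Hence $cm\rho\le2|E|+(8\rho+5m)|S|$. Together, these bounds show that the number of components with more than $L$ terminals is at most
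\begin{equation}\label{eq:large}
1+|S|/(2s)+O(m|E|/\rho).
\end{equation}

\textbf{Step 2: rich terminals.}
A \emph{spider} $h$ is a connected set of Steiner vertices together with $b$ terminals adjacent to it. Choose weights $y_h\ge0$ of maximum sum such that Steiner vertices have load at most $1$ and terminals have load at most $\rho$. A terminal is \emph{rich} if its load is $\rho$, and \emph{poor} otherwise.

Let $\lambda(v)\ge0$ be the optimal dual variables of the Steiner vertices. We regard them as lengths. The dual variables of poor terminals vanish, so a connected Steiner set adjacent to $b$ poor terminals has $\lambda\ge1$. Complementary slackness gives the second of the following facts.
\begin{itemize}
\item[(P1)] From a Steiner vertex, fewer than $b$ poor terminals can be reached by paths through Steiner vertices of length less than $4\delta$.
\item[(P2)] If $\lambda(v)>0$, then $v$ has load $1$. If $y_h>0$, then $\lambda(h)\le1$. Consequently, for a Steiner set $R$, the value $\lambda(R)$ is at most the weight of the spiders meeting $R$.
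\end{itemize}

As long as possible, choose a connected Steiner set $Y$, disjoint from those already chosen, that meets unassigned spiders of total weight in $[1,2]$. Assign these spiders to $Y$. At the end, each component of the unchosen Steiner vertices contains unassigned spiders of weight less than $1$. Indeed, when a connected set grows by one vertex, the weight it meets grows by at most $1$. Regard these components as further sets $Y$, and assign to each the spiders it contains.

Let $y_Y$ be the weight assigned to $Y$, and let $u_Y(a)$ be the weight of those assigned spiders that contain $a$. Then $u_Y(a)\le y_Y$ and $\sum_au_Y(a)=by_Y$. The Beck--Fiala theorem \cite{BF} lets us rescale each pair $(y_Y,u_Y)$ with $y_Y<1$ so that $y_Y\in\{0,1\}$, while changing each $\sum_Yu_Y(a)$ by at most $2b$. Discard the sets with $y_Y=0$.

Fix a centre $z_Y\in Y$. Let each terminal $a$ send $u_Y(a)$ to $z_Y$, along the assigned spiders and within $Y$. (For a rescaled set, the flow stays within $Y$.) Steiner loads are at most $3b$. Apply Lemma~\ref{lem:col}, with $T$ colours, to the measures $u_Y/(by_Y)$. Round the flow from each colour class separately, and add the resulting paths to $F$. Each terminal starts at most $2\rho$ of them, and each rich terminal starts at least $\rho/2$. Each centre receives at least $b-T$, of which at most $5b/T$ come from any one terminal.

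Let $I$ be an isolated set of rich terminals. At least $\rho|I|/2-|E|$ of its paths are uncut. They reach at least $\frac T{5b}(\rho|I|/2-|E|)$ centres, since no centre is reached from two vertices of $I$. Each such centre receives at least $b/2$ paths from other terminals, and these start in $S$ or are cut. Thus $\frac T{10}(\rho|I|/2-|E|)\le2\rho|S|+|E|$, which gives \eqref{eq:goal}.

\textbf{Step 3: poor terminals.}
Join two poor terminals in a graph $D$ if they are connected by a path with Steiner interior and length less than $\delta$. Fix one such path for each edge of $D$. Two edges \emph{conflict} if their paths share an interior vertex. By (P1), each edge conflicts with fewer than $b^2$ others. Put
\[
M=T\rho^4,\qquad T'=(T+2)M,\qquad C=T'(1+bT\rho).
\]

\begin{claim}\label{cl:gibbs}
There are a conflict-free spanning subgraph $D'$ of $D$ and a constant $c=c(s,\rho)>0$ with the following property. Let $J\subseteq Y\subseteq V(D)$, where $J$ is independent in $D'$ and $|Y|\le C|J|$. Suppose that every edge of $D$ that meets $J$, or conflicts with an edge meeting $J$, has both ends in $Y$. Then $J$ has a subset of size at least $c|J|$ that is independent in $D$.
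\end{claim}

\begin{proof}
For a conflict-free $D'$ and $\xi\in(0,5C]^{V(D)}$, let $Z=\sum_Ie^{\xi(I)}$, summed over the independent sets of $D'$. Choose $D'$ and $\xi$ to minimise $\log Z-\sum_v\log\xi_v$. Let $I$ be the random independent set with probabilities $e^{\xi(I)}/Z$, that is, the hard-core model, and put $p_v=\Pr(v\in I)$. Differentiation gives $p_v\xi_v\le1$, with equality if $\xi_v<5C$.

The map $I\mapsto(I\setminus Y)\cup J$ preserves independence and is at most $2^{|Y|}$-to-one. Hence $\mathbb E\,e^{\xi(J)-\xi(I\cap Y)}\le2^{|Y|}$. By Jensen's inequality, $\xi(J)\le2|Y|\le2C|J|$. So at least half of the vertices of $J$ have $\xi_v\le4C$, and
\[
\mathbb E|I\cap J|\ge|J|/(8C).
\]

For $f\in E(D')$, let $r_f$ be $Z^{-1}\sum e^{\xi(X)}$, summed over the sets $X$ that span exactly the edge $f$ of $D'$. For a fixed vertex $v$, deleting $v$ maps the sets counted by $\sum_{f\ni v}r_f$ injectively to independent sets. So $\sum_{f\ni v}r_f\le e^{5C}$.

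Let $aa'$ be an edge of $D$ inside $J$, and let $K$ be the set of edges of $D'$ in conflict with it. Replacing $K$ by $aa'$ cannot decrease $Z$. Therefore
\[
\Pr(a,a'\in I)\le\frac{Z(D'-K)}{Z}-1\le(1+e^{5C})^{2b^2}\sum_{f\in K}r_f.
\]
For the second inequality, take a set independent in $D'-K$ but not in $D'$. It contains some $f\in K$, and we delete from it all other ends of edges of $K$.

Every such $f$ lies in $Y$ and arises for fewer than $b^2$ edges $aa'$. So the expected number of edges of $D$ inside $I\cap J$ is at most $C'|J|$, where $C'=C'(s,\rho)$. Keep each vertex of $I\cap J$ with a small constant probability, and then delete one end of each remaining edge. The expected size of the resulting set is at least $c|J|$.
\end{proof}

The paths of the edges of $D'$ are called \emph{dense paths}. A \emph{core} is a minimal set $Q$ of poor terminals with $\alpha(D'[Q])<|Q|/T'$. If $J\subseteq Q$ is nonempty and independent, then minimality gives $\alpha(D'[Q])\ge|J|+|Q\setminus N_{D'}[J]|/T'$. Hence
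\begin{equation}\label{eq:core}
|N_{D'}[J]\cap Q|>T'|J|.
\end{equation}
Take a maximal family of disjoint cores, and let $W_0$ be the set of remaining poor terminals. Every $W\subseteq W_0$ has $\alpha(D'[W])\ge|W|/T'$.

A set of terminals \emph{has children} in a family of paths if each of its members starts $T\rho$ of the paths, the paths have disjoint Steiner interiors, and each terminal is the final vertex of at most $\rho$ of them. Suppose that such a family is in $F$, and let $I$ be an isolated subset of the set. Every uncut path from $I$ ends in $I\cup S$. Hence $T\rho|I|\le\rho(|I|+|S|)+|E|$, and \eqref{eq:goal} holds for $I$.

\begin{claim}
The set $W_0$ has children in $G$.
\end{claim}

\begin{proof}
Otherwise the max-flow min-cut theorem gives a nonempty $W\subseteq W_0$ and a set $X$ with
\[
\rho|X\cap A|+|X\setminus A|<T\rho|W|
\]
and the following property. If $R$ is the set of Steiner vertices reachable from $W$ through Steiner vertices outside $X$, then every neighbour of $R$ outside $R$ lies in $X$. A spider meeting $R$ contains a vertex of $X$, so (P2) gives $\lambda(R)<T\rho|W|$.

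Let $Y$ consist of $W$, the poor terminals in $X$, and the poor terminals reachable from $X\setminus A$ by a path through Steiner vertices of length less than $2\delta$. By (P1), $|Y|\le(1+bT\rho)|W|$. The path of a $D$-edge at $W$ either meets $X\setminus A$ or has its interior in $R$. In both cases this edge, and all edges in conflict with it, have their ends in $Y$. Apply Claim~\ref{cl:gibbs} to a largest independent set of $D'[W]$. We get a set $I\subseteq W$, independent in $D$, with $|I|\ge c|W|/T'$.

For $v\in R$, let $D(v)$ be the least length of a path from $I$ to $v$ through $R$. For some $r\in(0,\delta/2)$, the set $X_r=\{v\in R:D(v)-\lambda(v)<r\le D(v)\}$ has size at most $2\lambda(R)/\delta$. Delete $(X\setminus I)\cup X_r$. Every Steiner vertex still reachable from $I$ has $D(v)<r$. If two vertices of $I$ were still connected, some two of them would be joined through $R$ by a path of length less than $2r<\delta$. This is impossible, so $I$ is isolated. Now \eqref{eq:iso} gives $c/T'\le2T\rho(1+2/\delta)/t$, which is false for large $t$.
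\end{proof}

Add these paths to $F$.

\textbf{Step 4: separating $F$ from the dense paths.}
Take a maximal family of disjoint paths of Steiner vertices, each minimal subject to having length at least $\delta$. Call them \emph{anchors}. Every path of Steiner vertices that avoids the anchors has length less than $\delta$.

From the first vertex of each anchor send a unit flow as follows. Move to a vertex $v$ of the anchor chosen proportionally to $\lambda(v)$. Choose a spider $h\ni v$ with probability $y_h$. Follow it to a uniformly chosen one of its terminals. By (P2), a spider $h$ carries at most $y_h/\delta=4by_h$. Rounding gives a \emph{drain} from each anchor to a terminal, with Steiner loads at most $4b+1$ and terminal loads at most $4\rho$. Add the anchors and drains to $F$, and delete the components of $F$ without terminals. Call the present multigraph $F'$. Its Steiner degrees are $O(b)$.

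A dense path is \emph{touched} if its interior meets $F'$. Let $\D$ consist of the untouched dense paths.

For each component of $F'$ minus the terminals and anchors, fix an edge of $F'$ leading from it to a terminal or an anchor. From each end of each touched path define a route. It follows the path to a Steiner vertex of $F'$. If that vertex is not on an anchor, it crosses the component and leaves by the fixed edge. If it reaches an anchor, it continues along the anchor and its drain.

By (P1), each component is used by fewer than $b^2$ dense paths. An anchor without its last vertex has length less than $\delta$. So, by (P1) again, fewer than $b^2$ dense paths are routed into that part of the anchor. At most $\rho b^2$ are routed into its last vertex. Thus each Steiner vertex lies on at most $\rho^3$ routes, and each terminal is the final vertex of at most $\rho^3$ routes.

Let every terminal with at least $M=T\rho^4$ touched paths send $\rho^{-3}$ along each of $M$ of its routes. After rounding, these terminals have children. Add the corresponding paths to $F$. They use only $F'$ and touched paths, so they avoid the interiors of the paths of $\D$.

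It remains to consider an isolated set $I$ of core vertices, each with fewer than $M$ touched paths. All edges of $D'$ inside $I$ are touched. So $I$ contains a set $J$, independent in $D'$, with $|J|\ge|I|/M$. All but $M|J|$ of the $D'$-neighbours of $J$ lie in $S$. Summing \eqref{eq:core} over the cores gives $|S|\ge(T'-M-1)|J|\ge T|I|$. This completes the proof of \eqref{eq:goal}.

\textbf{Step 5: conclusion.}
From each component with between $1$ and $L$ terminals choose one terminal, and let $I$ be the set of these. Add the other terminals of those components to $S$. Then $I$ becomes isolated, so $|I|=O((|S|+L|I|)/T+|E|/\rho)$. Hence $|I|\le|S|/(2s)+O(|E|/\rho)$. With \eqref{eq:large} this proves \eqref{eq:F}. Terminal degrees are $O((km^2+T)\rho)$, and Steiner degrees are $O(b)\le\rho^{1/3}$.
\end{proof}

\subsection{A system of short paths}\label{sec:links}

Let $V$ be a set of vertices of a graph $\Gamma^*$, and call the other vertices \emph{nodes}. A \emph{link} is a walk between distinct vertices of $V$ whose interior consists of nodes. A \emph{$\Lambda$-system} is a finite family $H$ of links with weights $w$, viewed as a multigraph on $V$, such that
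\begin{itemize}
\item links of infinite weight, called \emph{free}, have no nodes, and every link has at most $\Lambda$ nodes;
\item the non-free links at each vertex of $V$ have total weight at most $\Lambda$;
\item the links through each node have total weight at most $\Lambda^{-20}$.
\end{itemize}

\begin{proposition}\label{prop:links}
Given $s$ and $\Lambda_0$, let $\rho$ be sufficiently large, and let $F,\D$ be as in Proposition~\ref{prop:sparse} with $2s$ in place of $s$. Then there are a graph $\Gamma^*$, a set $V\supseteq A$ and a $\Lambda$-system with $\Lambda\ge\Lambda_0$ in which $V$ is $(s,w)$-tough. Moreover, if $\Gamma^*$ has a cycle through $A$, then so does $G$.
\end{proposition}

\begin{proof}
Take $s,\omega,\Lambda_0\ll q\ll\rho$ and put
\[
\beta=q^4,\qquad\sigma=q^{-5},\qquad\theta=q^{-7},\qquad\eta=q^{-700}.
\]
Delete the components of $F$ without terminals. Give each edge of $F$ weight $x(e)=1/\rho$. Edges at terminals are \emph{legs}. The \emph{reduced weight} of a leg is $x(e)/\beta$, and that of any other edge is $x(e)$. For a Steiner set $X$, let $\partial X$ be the reduced weight of the edges leaving $X$.

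\textbf{Step 1: clusters and routers.}
Partition the Steiner vertices of $F$ into \emph{clusters} $X$ with $\partial X\le1$ so as to minimise $\sum_X(\partial X+(\partial X)^2)$. Subject to this, take as many clusters as possible. Then every cluster is connected. Since merging does not help, every union $U$ of clusters with $\partial U\le1$ satisfies
\begin{equation}\label{eq:merge}
\sum_{X\subseteq U}\partial X\le2\,\partial U.
\end{equation}

A cluster $X$ with $\partial X>\eta$ is a \emph{router}. For $v\in X$, let $\pi(v)$ be the reduced weight of the edges from $v$ that leave $X$. Split a router into parts $Y,Z$ with $\pi(Y)\le\pi(Z)$, and let $e$ be the weight between them. If $e\le\pi(Y)$, the split is admissible, and minimality gives $6e\ge2\pi(Y)\pi(Z)$. So in all cases $e\ge\eta\pi(Y)/6$.

Let $k=\lceil4/\eta\rceil$, and let $n-2k$ be the number given by Lemma~\ref{lem:MSW} for $g=2k$. Put $\tau=7n\rho^{-2/3}/\eta$, and call $Y\subseteq X$ \emph{small} if $\pi(Y)\le\tau$. A Steiner vertex has weighted degree at most $\rho^{-2/3}$. So the previous paragraph shows that every separation of $F[X]$ of order less than $n$ has a small side. Also $4\tau<\eta$.

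Partition $X$ into connected \emph{cells} $Y$ with $\tau<\pi(Y)\le(\rho^{1/3}+2)\tau\le\eta/4$. To do so, repeatedly cut a minimal rooted subtree of weight greater than $\tau$ from a spanning tree, and add the remainder to an adjacent cell. Collect the cells into at most $k$ \emph{groups} $u$ with $\eta/4\le\pi(u)\le\eta$.

Form $\Gamma$ from $F$ as follows. Contract each cluster that is not a router to one node. Replace each router $X$ by one node for each of its groups. Keep the edges that leave $X$, and add an edge of weight $x(uv)=\pi(u)\pi(v)/\pi(X)$ for every two groups $u,v$, including a loop for $u=v$. Let $d(v)$ be the reduced weighted degree of a node, so that $d(u)=2\pi(u)$ for a group. Finally, as long as two adjacent nodes both have $d<\eta/2$, merge them. Keep their common edges as loops, so that $d$ is additive. Every node now has $d\le2\eta$.

Every set $U$ of nodes of $\Gamma$ satisfies
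\begin{equation}\label{eq:exp}
\partial U\ge\min\{1/2,\ d(U)/12\}.
\end{equation}
To see this, obtain a union $U'$ of clusters from $U$ by including each router exactly when most of its $\pi$-weight is in $U$. The $\pi$-weight moved is at most twice the weight of the new edges leaving $U$. So $\partial U'\le2\,\partial U$. If $\partial U\le1/2$, then \eqref{eq:merge} gives $d(U)\le2(2\,\partial U'+2\,\partial U)\le12\,\partial U$.

\begin{claim}\label{cl:lift}
If $\Gamma\cup\D$ has a cycle through $A$, then so does $G$.
\end{claim}

\begin{proof}
Nodes other than groups are connected sets of $G$ and can be expanded directly. We restore the routers one at a time.

The cycle makes at most $k$ passes through the groups of a router $X$. Each pass enters and leaves by edges of $F$, at two possibly equal vertices of $X$, its \emph{ports}. Different passes have their ports in different cells. Among the separations $(Y,Z)$ of $F[X]$ with $Y$ small and containing all ports, take one of least order, and put $R=Y\cap Z$. Then $|R|\le2k$.

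No cell lies inside $Y$. If the ports of a pass are in different cells, join each of them within its cell to a first vertex of $R$. If they are in the same cell, take a path between them in that cell. Keep the whole path if it has at most one vertex of $R$; it then lies in $Y$. Otherwise keep only its initial and final segments up to $R$.

If every pass was kept whole, the router is restored. Otherwise the cycle has become a family of disjoint paths that meet $Z$ only in $R$, and whose ends form a set $R'\subseteq R$.

In $F[Z]$, the separations of order less than $n-2k$, oriented by their small sides, form a tangle. This follows by adding $Y$ to one side and $R$ to the other. Suppose that one of them has order less than $|R|$ and contains $R$ in its small side. Adding $Y$ to that side gives a separation of $F[X]$ of the same order. Its other side is not small, so this contradicts the choice of $(Y,Z)$. Lemma~\ref{lem:MSW} therefore gives a grid minor in $F[Z]$ with $R$ in its first column.

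List $R'$ as $y_1,\dots,y_{2r}$ along this column. Start with the pairs $y_{2i-1}y_{2i}$. Together with our paths, they form disjoint cycles. For $i=1,\dots,r-1$ in turn, suppose that $y_{2i}$ and $y_{2i+1}$ lie on different cycles. Then replace the pairs $y_jy_{2i}$ and $y_{2i+1}y_{2i+2}$ by $y_{2i}y_{2i+1}$ and $y_jy_{2i+2}$, which merges the two cycles. At the end there is one cycle.

The final pairs do not cross and are nested to depth at most two. Join the pairs that are consecutive in the list through the second column, and the other pairs through the third. These paths are disjoint and avoid $R\setminus R'$.
\end{proof}

\textbf{Step 2: hubs.}
Consider the random walk on $\Gamma$ given by the reduced weights, stopped at terminals. On the nodes it is reversible with respect to $d$. If $d(U)\le6$, then by \eqref{eq:exp} and Cheeger's inequality its restriction to $U$ has norm at most $1-1/288$. So a walk started in $W\subseteq U$, with distribution proportional to $d$, stays in $U$ for $j$ steps with probability at most
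\begin{equation}\label{eq:stay}
\sqrt{d(U)/d(W)}\;e^{-j/288}.
\end{equation}

Let $\kappa(u)$ be the probability that the walk from $u$ reaches a terminal within $q$ steps. For disjoint sets $h,h'$ of nodes, let $a(h,h')$ be the sum over $u\in h$ of $d(u)$ times the expected number of visits to $h'$ in $q$ steps from $u$. This quantity is symmetric. Choose disjoint connected sets $h$ of nodes with $\sigma\le d(h)\le2\sigma$, called \emph{hubs}, to maximise
\[
\sum_h\sum_{u\in h}d(u)\bigl(\tfrac14-\kappa(u)\bigr)-\sum_{\{h,h'\}}a(h,h').
\]
Let $f(u)$ be $\kappa(u)$ plus the expected number of visits, in $q$ steps from $u$, to hubs not containing $u$. Neither removing nor adding a hub increases the objective. This gives two properties.
\begin{itemize}
\item[(H1)] The $d$-weighted average of $f$ on each hub is at most $1/4$.
\item[(H2)] Every connected set $U$ of non-hub nodes with $f<1/4$ has $d(U)<\sigma$.
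\end{itemize}

Let $V$ consist of the terminals and the hubs. From a non-hub node with $f\ge1/4$, the walk reaches $V$ within $q$ steps with probability at least $1/(8q)$. From a node with $d<\eta/2$, it moves with probability at least $1/12$ to a terminal or to a node with $d\ge\eta/2$. From a node of the latter kind, \eqref{eq:stay} shows that it leaves any set as in (H2) within $q-1$ steps with probability at least $1/2$. So from every node the walk reaches $V$ within $2q$ steps with probability at least $1/(200q)$. Hence it does so within $q^3$ steps with probability at least $1/2$.

A \emph{ray} from $v$ is the walk from $v$, stopped on reaching $V$ and conditioned to do so within $q^3$ steps. Rays from terminals and from nodes of hubs are trivial. Let $\mu_v$ be the distribution on $V$ of the end of the ray. Conditioning at most doubles probabilities, and $d$ is stationary apart from the stopping. So for every node $u$ and every $z\in V$, summing over nodes $v$,
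\begin{equation}\label{eq:mass}
\sum_vd(v)\Pr(\text{the ray from $v$ visits }u)\le2(q^3+1)d(u),\qquad\sum_vd(v)\mu_v(z)\le\frac{2\omega}q.
\end{equation}

\textbf{Step 3: links.}
Obtain $\Gamma^*$ from $\Gamma$ by contracting the hubs and adding an edge for each path of $\D$. These added edges are the free links. By Claim~\ref{cl:lift}, a cycle through $A$ in $\Gamma^*$ gives one in $G$.

For each non-loop edge $uv$ of $\Gamma$, join independent rays from $u$ and $v$ by this edge, and distribute the unreduced weight $x(uv)$ over the outcomes according to their probabilities. For each node $v$, likewise distribute the weight $d(v)$ over the pairs of independent rays from $v$. Discard the outcomes whose two ends coincide. This defines $H$ and $w$.

By \eqref{eq:mass}, each non-hub node has load at most $q^8\eta$, and the non-free links at each vertex of $V$ weigh at most $q^5$. Each link has at most $2q^3+2$ nodes. We will prove that
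\begin{equation}\label{eq:H}
\comp_V(H-S-E)\le1+|S|/s+q^{27}w(E).
\end{equation}
Multiplying all weights by $q^{27}$ then gives the proposition with $\Lambda=q^{33}$.

\textbf{Step 4: toughness.}
Fix $S\subseteq V$ and a set $E$ of non-free links. ``Component'' refers to $H-S-E$. Put $l(v)=1-\mu_v(S)$. A node is \emph{dead} if $l(v)<\theta$ and \emph{live} otherwise. Terminals outside $S$ are also live. By \eqref{eq:mass}, the dead nodes have total $d$-weight $\Delta\le3\omega|S|/q$. Let $p(u,v)$ be the probability that independent rays from $u$ and $v$ end outside $S$ and in different components. The corresponding links all lie in $E$, so
\begin{equation}\label{eq:pay}
\sum_{uv}x(uv)p(u,v)+\sum_vd(v)p(v,v)\le w(E),
\end{equation}
where the first sum is over the non-loop edges of $\Gamma$.

\emph{Components containing terminals.}
Call a router dead if its live groups carry less than a $\theta$-fraction of its $\pi$-weight. Delete from $F$ the edges leaving dead nodes or dead routers, except for legs to $S$. We bound their weight in three parts.
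\begin{itemize}
\item The edges other than legs weigh $O(\Delta)$.
\item At a dead non-hub node $v$, the legs to $A\setminus S$ weigh at most $\beta\theta d(v)$, because each is a possible first step of a ray. At a hub in $S$ the legs weigh at most $2\beta\sigma$.
\item The legs at live groups of dead routers weigh $O(\beta\theta\Delta)$.
\end{itemize}
The total is $O(\omega|S|/q)$.

Label each terminal outside $S$ with its component. Label each live node $v$, independently, with the component of a sample from $\mu_v$ conditioned to avoid $S$. Distinct live $u,v$ get different labels with probability at most $\theta^{-2}p(u,v)$. Give each live router the label of one of its live groups, chosen proportionally to $\pi$.

The edges of $F$ leaving a router from a group $u$ weigh at most $\beta\pi(u)$. For a live group $u$ of a live router, this weight times the probability that $u$ and the router have different labels is at most $\beta\theta^{-3}\sum_{v\ne u}x(uv)p(u,v)$, summed over the other groups of the router. By \eqref{eq:pay}, for some outcome the remaining edges of $F$ between differently labelled clusters or terminals weigh $O(\beta\theta^{-3})w(E)$. Delete them too.

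Now terminals in different components are disconnected in what remains of $F\cup\D-(S\cap A)$. By \eqref{eq:F}, the number of components containing terminals is at most
\[
1+|S|/(2s)+O(\omega^2|S|/q)+O(\omega q^{25})w(E).
\]

\emph{Components consisting of hubs.}
For such a component $X$, let $U_X$ be the set of live nodes $v$ with $\mu_v(X)>l(v)/2$. These sets are disjoint, and $U_X$ contains the nodes of the hubs of $X$.

Suppose that $d(U_X)>6$. Then $\partial U_X\ge1/2$ by \eqref{eq:exp}. An edge $vu$ leaving $U_X$ ends at a dead node, ends at a terminal in $S$, or has $p(v,u)\ge\theta^2/4$. So the number of such $X$ is $O(\Delta+\omega|S|/\beta+\theta^{-2}w(E))$.

Suppose instead that $d(U_X)\le6$. Take a hub $h\in X$ and start the walk in $h$ proportionally to $d$. By (H1) and \eqref{eq:stay}, with probability at least $1/2$ it leaves $U_X$ within $q$ steps without meeting a terminal or another hub. Consider the segment from its last visit to $h$ up to the moment when it first leaves $U_X$. This segment has at most $q$ possible starting times, and its reversal is a ray. Hence
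\[
\sum_{v\notin U_X}d(v)\mu_v(X)\ge\frac\sigma{2q}.
\]
Sum this over $X$. The dead nodes contribute at most $\theta\Delta$. A live node $v$ contributes at most $2\theta^{-1}d(v)p(v,v)$, since $p(v,v)=\sum_X\mu_v(X)(l(v)-\mu_v(X))$, with the sum over all components. So the number of such $X$ is $O(\omega|S|/q^2+q^{13}w(E))$.

Adding the three bounds gives \eqref{eq:H}.
\end{proof}

\subsection{Selecting disjoint paths}

\begin{proposition}\label{prop:select}
There are $s$ and $\Lambda_0$ such that the following holds. If $\Lambda\ge\Lambda_0$, $|V|>s$, and $V$ is $(s,w)$-tough in a $\Lambda$-system $H$, then $\Gamma^*$ has a cycle through $V$.
\end{proposition}

\begin{proof}
Take $t_0\ll m\ll L\ll T\ll1/\varepsilon\ll C\ll s\ll\Lambda_0$. Two walks \emph{clash} if they share a node. We will choose pairwise non-clashing links that form a $t_0$-tough graph on $V$.

\textbf{Step 1: cores.}
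Let $Q\subseteq V$ carry a multiset of pairwise non-clashing, non-free links, at most $2\Lambda^4$ at each vertex. Write $e(I)$ for the number of these links inside $I$. For $Q'\subseteq Q$ put
\[
f(Q')=\max\{|I|-e(I)/(2\Lambda^2):\ I\subseteq Q'\text{ spans no free link}\}.
\]
Call $Q$, with its links, a \emph{core} if $f(Q)<|Q|/(2T)$ and no proper subset satisfies this inequality.

Let $I$ and $S$ be disjoint subsets of a core, with $I$ nonempty. Suppose that all free links from $I$ within $Q$ go to $S$, and that all but at most $\Lambda^2|I|$ of the core's links at $I$ go to $S$. Then $f(Q)\ge|I|/2+f(Q\setminus(I\cup S))$. By minimality,
\begin{equation}\label{eq:core2}
|I|+|S|>T|I|.
\end{equation}
Take a maximal family of cores with disjoint vertex sets and no clashes between their links. Let $W_0$ be the set of vertices in no core.

\textbf{Step 2: children.}
We construct a flow in which each vertex of $W_0$ sends $T$ units to other vertices of $V$, along walks with at most $2\Lambda$ nodes and no interior vertex in $V$. Each vertex will receive at most $2$, and each node will have load $O(\Lambda^{-19})$.

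Call a link \emph{blocked} if it clashes with a core link. Suppose that the blocked links at $v\in W_0$ weigh at least $1/(10T)$. Follow each of them to a core link, and then follow that core link to one of its ends. Scale the weights, by a factor of at most $10T^2$, so that they total $T$. Over all such $v$, the node loads are $O(\Lambda^{-19})$ and each vertex receives $O(\Lambda^{-15})$.

The other vertices of $W_0$ will send their flow along single links $e$, with capacity $Cw(e)$ in each direction, and with each vertex receiving at most $1$. If this is impossible, there are a nonempty set $W$ of these vertices and a set $S$ with $|S|<T|W|$ such that the links from $W$ to $V\setminus S$ weigh less than $T|W|/C$.

Let $I\subseteq W$ span no free link, with $|I|\ge|W|/(2T)$. Deleting $(S\cup W)\setminus I$ and all remaining links at $I$ isolates $I$. By \eqref{eq:iso}, the links inside $I$ weigh at least $|W|/(5T)$. Hence the unblocked ones weigh at least $|W|/(10T)$.

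Sample each unblocked non-free link $e$ inside $W$ an independent Poisson number of times, with mean $\Lambda^3w(e)$. By Chernoff's bound and a union bound over at most $2^{|W|}$ sets, with probability at least $3/4$ every such $I$ spans at least $(2\Lambda^2+1)|W|$ sampled links. The expected number of clashing pairs is at most $\Lambda^{-12}|W|$. The expected number of sampled links at vertices of degree above $2\Lambda^4$ is at most $|W|/10$. So for some outcome we can remove at most $|W|$ links to eliminate both defects. Then $f(W)<|W|/(2T)$, so $W$ contains a new core. This contradicts maximality, and the flow exists.

\textbf{Step 3: connectors.}
There are probability measures $\mu_v$ on the links at each $v\in V$ with the following properties. We have $\mu_v(e)\le Cw(e)$. Each other vertex receives at most $\varepsilon$ from $\mu_v$. Each vertex receives at most $4$ in total.

To see this, let $c(v,u)=\min\{\varepsilon,Cw(v,u)\}$, where $w(v,u)$ is the total weight of the links between $v$ and $u$. If the measures do not exist, there are $W$ and $S$ with
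\[
4|S|+\sum_{v\in W,\,u\notin S}c(v,u)<|W|.
\]
At most $|W|/\varepsilon$ of the pairs in this sum have $c(v,u)=\varepsilon$. By Tur\'an's theorem, some $I\subseteq W\setminus S$ with $|I|\ge\varepsilon|W|/5$ contains none of these pairs. Delete $S$, $W\setminus I$, and the other vertices of these pairs outside $I$. This deletes at most $2|W|/\varepsilon$ vertices. The remaining links at $I$ weigh at most $|W|/C$, contrary to \eqref{eq:iso}.

By Lemma~\ref{lem:col} there is a partition $N_1,\dots,N_m$ of $V$ such that each $\mu_v$ gives probability at least $1/(2m)$ to the links ending in each $N_i$. Let $\mu_{v,i}$ be the conditional measure. A vertex of $N_i$ receives at most $8m$ from all the $\mu_{v,i}$.

Apply Lemma~\ref{lem:tree} to $N_i$ in $H$, and let $u_0\dots u_r$ be a path of the random tree. If $u_j\in N_i$, put $z_j=u_j$. Otherwise choose a link $u_jz_j$ from $\mu_{u_j,i}$. Condition it not to clash with the two links of the path at $u_j$, or with the link chosen at $u_{j-1}$. The excluded event has probability $O(\Lambda^{-19})$, so this at most doubles probabilities.

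The walk $z_ju_ju_{j+1}z_{j+1}$ consists of at most three pairwise non-clashing links. We call it an \emph{$i$-connector} and regard it as an edge $z_jz_{j+1}$ on $N_i$. For each outcome these edges form a connected multigraph on $N_i$. So their expected multiplicities dominate a convex combination of spanning trees. Summed over all $i$, the connectors containing a given vertex have weight at most $4+4m/s+64m/s\le5$. Node loads are $O(\Lambda^{-20})$.

\textbf{Step 4: the selection.}
Take the direct sum of the following weighted matroids:
\begin{itemize}
\item for each $i$, the graphic matroid of the $i$-connectors;
\item for each $v$ and $i$, a rank-one matroid on the \emph{routes} from $v$ to $N_i$, weighted by $\mu_{v,i}$;
\item for each $v\in W_0$, $T$ rank-one matroids on its \emph{child walks} from Step 2, each carrying a $1/T$ share of the flow.
\end{itemize}
Split elements into parallel copies so that all weights are at most $1/100$.

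At each vertex $v$, divide the connectors containing $v$ into at most $200$ classes of weight at most $1/20$. In the same way, divide the child walks ending at $v$ into at most $200$ classes, and the routes ending at $v$ into at most $300m$ classes. An element \emph{damages} a core vertex if it clashes with a core link at that vertex.

Join two elements in a graph $J$ if they clash, lie in a common class, or damage a common vertex. An element has at most $3\Lambda$ nodes, lies in at most four classes, and damages at most $6\Lambda$ vertices. Its neighbourhood therefore has weight at most $4/20+O(\Lambda^{-13})<1/2$. Lemma~\ref{lem:AB} gives a base that is independent in $J$.

Let $G'$ be the graph on $V$ formed by the free links, the links of the chosen elements, and the core links that clash with no chosen element. Its links are pairwise non-clashing. Each core vertex has lost at most $3\Lambda\le\Lambda^2$ core links.

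\textbf{Step 5: $G'$ is tough.}
Let $S\subseteq V$. We count three kinds of components of $G'-S$.

Suppose that $c$ components meet every $N_i$. Each of the $m$ chosen spanning trees has at least $c-1$ connectors meeting $S$. So $m(c-1)\le200|S|$.

In a component that misses $N_i$, every vertex has its route to $N_i$ ending in $S$. So at most $300m|S|/L$ such components have more than $L$ vertices.

Finally, choose one vertex from each component with at most $L$ vertices, and let $I$ be the set of these. It is independent, and $|N_{G'}(I)|\le|S|+L|I|$. The child walks give $T|I\cap W_0|\le200|N_{G'}(I)|$. Summing \eqref{eq:core2} over the cores gives $(T-1)|I\setminus W_0|\le|N_{G'}(I)|$. Hence $|I|\le500|S|/T$.

Thus $G'-S$ has at most $1+|S|/t_0$ components. By Theorem~\ref{thm:Ch}, $G'$ is Hamiltonian. Each link contains a path with the same ends, and the links do not clash. So a Hamilton cycle of $G'$ gives a cycle of $\Gamma^*$ through $V$.
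\end{proof}

To finish the proof of Theorem~\ref{thm:main}, take $s$ and $\Lambda_0$ from Proposition~\ref{prop:select}. Take $\omega$ from Proposition~\ref{prop:sparse} applied with $2s$. Choose $\rho$ large enough for Propositions~\ref{prop:sparse} and~\ref{prop:links}, and then choose $t\ge s$ large enough for Proposition~\ref{prop:sparse}. The three propositions, applied in order, give a cycle of $G$ through $A$. \hfill$\blacksquare$

\section{The applications}

\subsection*{Proof of Corollary \ref{cor:circ}}

No cycle contains $A$. By Theorem~\ref{thm:main}, some $S$ satisfies $1+|S|/t<\comp_A(G-S)\le\ell+1$. In particular $|S|<t\ell$. \hfill$\blacksquare$

\subsection*{Proof of Corollary \ref{cor:GE}}

Choose $S$ to maximise $\comp_A(G-S)-|S|/t$. Comparison with the empty set shows that the maximum is at least $1$, which is the stated bound on $|S|$. Let $X$ be a component of $G-S$ meeting $A$. Comparison with $S\cup S'$, for $S'\subseteq V(X)$, gives $\comp_A(X-S')\le1+|S'|/t$. So $A\cap V(X)$ is $t$-tough in $X$, and Theorem~\ref{thm:main} applies whenever it has at least three vertices. \hfill$\blacksquare$

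\subsection*{Proof of Corollary \ref{cor:minor}}

By the theorem of Kostochka and Thomason \cite{Ko,Th}, there is $d=O(h\sqrt{\log h})$ such that every simple minor of $G$ with $n$ vertices has at most $dn$ edges. Choose $C$ so that $Ch\sqrt{\log h}\ge(t+1)d$.

Suppose that $c\ge2$ components of $G-S$ meet $A$. The neighbourhood of each of them separates two vertices of $A$, so it has at least $(t+1)d$ vertices. Contracting these components gives $(t+1)dc\le d(|S|+c)$, that is, $c\le|S|/t$. Hence $A$ is $t$-tough, and it lies on a cycle by Theorem~\ref{thm:main}. \hfill$\blacksquare$

\end{document}
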